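\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\n}[1]{\hbox{\sl #1}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\mueq}{\stackrel{\mu}{=}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LD}{\mathrm{LD}^{\mu\nabla}}
\newcommand{\defL}{\n{def}\mathcal{L}}
\newcommand{\defR}{\n{def}\mathcal{R}}
\newcommand{\IL}{\mathcal{IL}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{A Completeness Theorem for Ground Stratified Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics of definitions, such as the one underlying the Abella theorem
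prover, admit a recursive definition only if it is stratified. The
original condition rules out logical relations, and Gacek's thesis asks
for one that takes the arguments of a predicate into account. Tiu's
ground stratification is such a condition. It is now known to be
consistent with induction and the $\nabla$-quantifier, but these results
do not say what it adds to the theorems of the logic.

We show that it makes the logic complete for termination. A statement
that a rule-based relation on $\lambda$-tree syntax terminates has a
finite derivation from some ground stratified definition if and only if
it is true. In particular, strong normalization for System~F is derivable
in this logic, which has no quantification over predicates, from a
definition all of whose levels are finite. We also measure exactly what
longer stratifications provide: for $n\ge2$, the least number of levels
that suffices for the negative translations of all true $\Pi_n$ sentences
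of arithmetic is $\omega\cdot\lfloor n/2\rfloor$. Ground stratified
definitions are therefore axioms of unbounded strength, and no sound
mechanical check of stratification can deliver all their consequences.
\end{abstract}

\section{Introduction}

In this paper we ask what can be proved in a logic of definitions once
its stratification condition may inspect the arguments of predicates.
This relaxation was introduced to accommodate a particular style of
argument about programming languages. We show that its effect is far
larger: every true termination statement becomes a theorem.

\subsection{Stratification and Logical Relations}

The logic $\G$ of Gacek, Miller and Nadathur \cite{gacek,gmn} interprets
atomic formulas through clauses. To exclude clauses such as
$p\triangleq p\supset\bot$, it assigns a level to each predicate and
allows a predicate to depend negatively only on those of lower level.
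This also excludes the characteristic clause of a logical relation:
\[
\n{reduce}\ M\ (\n{arr}\ A\ B)\triangleq
\forall u.\ \n{reduce}\ u\ A\supset\n{reduce}\ (\n{app}\ M\ u)\ B .
\]
Gacek's formalization of strong normalization for the simply typed
$\lambda$-calculus needs such a clause \cite[Section 7.5]{gacek}, and
finding a condition that admits it is the first problem left open in his
thesis \cite[Section 9.1]{gacek}.

Tiu \cite{tiu} proposed assigning ordinal levels to ground atoms instead
of to predicates. The resulting condition is called {\em ground} or {\em
weak} stratification. Guermond and Nadathur \cite{gn} proved it consistent
with inductive definitions, and Guermond \cite{guermond} added the
$\nabla$-quantifier, with the aim of justifying an extension of Abella.
Consistency, however, leaves open whether such a definition merely
introduces a new predicate or also tells us something about the old ones.

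\subsection{An Illustration of the Phenomenon}

Consider a deterministic machine whose transitions $c\to c'$ are given by
non-overlapping first-order patterns, with configurations \n{start} and
\n{halt}. Define a new predicate $p$ by one clause for each transition and
one further clause:
\[
p\ c\triangleq p\ c' \qquad\qquad
p\ \n{halt}\triangleq p\ \n{start}\supset\bot .
\]
Suppose the machine never halts from \n{start}. Then this definition is
ground stratified: give $p\ c$ level $1$ if $c$ leads to \n{halt} and level
$0$ otherwise. Within the logic, an induction on runs shows that $p\ c$ is
equivalent to $p\ \n{halt}$ whenever $c$ leads to \n{halt}. If
\n{start} did so, then $p\ \n{start}$ would be equivalent to its negation.
The logic thus proves that the machine does not halt, a statement in which
$p$ does not occur. The fact that was used outside the logic to admit the
definition has become available inside it.

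\subsection{The Contributions of this Paper}

We turn this observation into a completeness theorem and determine how
many levels are needed for it.
\begin{enumerate}
\item Let $g$ and $r$ be given by inference rules over $\lambda$-terms,
possibly with generic premises. The formula saying that $r$ terminates
from every term satisfying $g$ is provable from some ground stratified
definition exactly when it is true (Theorem~\ref{thm:main}). The
definition and the derivation are computed from the rules. This covers
every relation written in the specification logic of Abella as presented
in \cite{gacek}.
\item Strong normalization for System~F is provable using $\omega$ levels,
the same number that \n{reduce} needs, and is not provable using finitely
many (Theorem~\ref{thm:F}).
\item For $n\ge2$, exactly $\omega\cdot\lfloor n/2\rfloor$ levels are
needed to prove the negative translations of all true $\Pi_n$ sentences
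(Theorem~\ref{thm:arith}).
\end{enumerate}
These results concern the power of the stratification condition. They do
not give new proofs of termination, since termination is what we use to
verify the condition. Nor do they address cut-elimination, which Gacek
also asks for.

\subsection{Overview of the Paper}

Section~\ref{sec:logic} presents the logic and Section~\ref{sec:prop}
proves two general properties of it. Section~\ref{sec:main} contains the
completeness theorem, which Section~\ref{sec:app} applies to System~F and
to arithmetic. Section~\ref{sec:related} discusses related work, including
the sources of our techniques, and Section~\ref{sec:concl} concludes.

\section{A Logic with Ground Stratified Definitions}
\label{sec:logic}

In this section we describe a finitary version of Guermond's logic $\LD$
\cite{guermond}. We then identify the statements for which it will be
shown complete.

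\subsection{The Syntax and the Rules}

Terms are simply typed $\lambda$-terms modulo $\alpha\beta\eta$-conversion
over a finite signature. Formulas are built from atoms using $\top$,
$\bot$, $\land$, $\lor$, $\supset$, $\forall$, $\exists$ and $\nabla$, and
the types of quantified variables do not contain the type $o$ of formulas.
As \cite{gacek} permits, we use $\nabla$ only at a designated finite set
of types. Each of these has infinitely many {\em nominal constants}, and
$\supp(t)$ is the set of those occurring in $t$. An expression is {\em
ground} if it has no free variables; it may contain nominal constants. We
write $A\equiv B$ for $(A\supset B)\land(B\supset A)$.

The core rules are those of $\G$ \cite[Section 3.1]{gacek}. They form an
intuitionistic sequent calculus with cut that has the following particular
features. The initial rule identifies formulas that differ by a
permutation of nominal constants. Both rules for $\nabla x.B$ replace $x$
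by a nominal constant not in $\supp(B)$. The rules $\forall\mathcal R$ and
$\exists\mathcal L$ replace the variable bound in $B$ by $h\ \vec c$, where
$h$ is a new eigenvariable and $\vec c$ lists $\supp(B)$. The rules
$\forall\mathcal L$ and $\exists\mathcal R$ may use terms containing any
nominal constants.

A {\em definition} is a finite set of clauses without nominal constants. A
{\em plain} clause has the form $H\triangleq B$, where the atom $H$ is a
higher-order pattern \cite{miller} containing all the free variables of
$B$. An {\em inductive} clause has the form $p\ \vec x\mueq B\ p\ \vec x$
and must be the only clause for $p$. There are three rules for defined
atoms.
\begin{itemize}
\item $\defR$ derives an instance of the head of a clause from the
corresponding instance of its body.
\item $\defL$ analyzes an assumption $A$ whose predicate has plain
clauses. We raise the variables of each clause over $\supp(A)$ and unify
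its head with $A$, using no nominal constants in the unifier. For each
clause where this succeeds there is one premise, obtained by replacing $A$
with the body and applying the most general unifier.
\item $\IL$ applies to an inductive predicate $p$, with an invariant $S$
that has no free variables and no nominal constants:
\[
\frac{\vec x: B\ S\ \vec x\lra S\ \vec x\qquad
      \Sigma:\Gamma,S\ \vec t\lra C}
     {\Sigma:\Gamma,p\ \vec t\lra C}
\]
\end{itemize}
We allow $\defL$ only when $A$ is a pattern. Derivations are therefore
finite and can be checked mechanically. The rule in \cite{guermond} has a
premise for every unifier, and our derivations yield derivations of that
kind by instantiation. Equality at a given type is the predicate defined
by $X=X\triangleq\top$.

\subsection{Levels and Heights}

A {\em level assignment} maps ground atoms to ordinals. It must be
invariant under permutations of nominal constants and constant on the
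atoms of each inductive predicate. It is extended to ground formulas as
follows, where $t$ ranges over ground terms and $a\notin\supp(A)$:
\begin{gather*}
\lvl(\top)=\lvl(\bot)=0 \qquad
\lvl(A\land B)=\lvl(A\lor B)=\max(\lvl(A),\lvl(B))\\
\lvl(A\supset B)=\max(\lvl(A)+1,\lvl(B))\\
\lvl(\forall x.A)=\lvl(\exists x.A)=\sup\nolimits_t\lvl(A[t/x])\qquad
\lvl(\nabla x.A)=\lvl(A[a/x]).
\end{gather*}

\begin{definition}
A level assignment {\em stratifies} a definition if, in every ground
instance of a clause, the level of the body is at most that of the head.
The definition is {\em ground stratified} if it has such an assignment.
Its {\em height} is then the least $\alpha$ for which some stratifying
assignment gives all atoms levels below $\alpha$.
\end{definition}

Apart from the notion of height, this is the condition of
\cite{tiu,gn,guermond}. A definition that is stratified as in $\G$ has
finite height. The usual definition of \n{reduce} has height $\omega$.

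An {\em extension} of a definition may add base types, constants whose
target types are new base types, and predicates together with their
clauses. It adds no clauses for old predicates. By considering the heads
of normal terms, we see that it adds no ground terms of old types either.

\subsection{Horn Systems and Termination Statements}

A {\em Horn system} is a finite list of predicates with finitely many
rules of the form
\begin{equation}\label{eq:rule}
p\ \vec t\ \Leftarrow\
(\nabla\vec z_1.\,q_1\ \vec u_1)\land\cdots\land
(\nabla\vec z_m.\,q_m\ \vec u_m).
\end{equation}
Here $m\ge0$, the lists $\vec z_i$ may be empty, and each $q_i$ is $p$ or
precedes $p$ in the list. The terms contain no nominal constants but need
not be patterns. The rules for $p$ abbreviate a single inductive clause
for $p\ \vec y$. Its body has one disjunct
$\exists\vec X.\ \vec y=\vec t\land\cdots$ for each rule, where $\vec X$
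lists the free variables of that rule.

The {\em facts} of a Horn system form the least set of ground atoms closed
under the ground instances of its rules. A premise $\nabla\vec z.A$ counts
as satisfied if $A[\vec a/\vec z]$ is a fact for distinct nominal
constants $\vec a$ outside $\supp(A)$. The set of facts is closed under
permutations, so the choice of $\vec a$ is immaterial.

\begin{definition}
Let $\HH$ be a Horn system with predicates $g:\tau\to o$ and
$r:\tau\to\tau\to o$. The {\em base definition} for $(\HH,g,r)$ consists of
$\HH$ and the clause
\[
\n{acc}\ x\mueq\forall y.\ r\ x\ y\supset\n{acc}\ y .
\]
The {\em termination statement} is $\forall x.\ g\ x\supset\n{acc}\ x$. It
is {\em true} if there is no infinite sequence $t_0,t_1,\ldots$ such that
$g\ t_0$ and all the atoms $r\ t_i\ t_{i+1}$ are facts.
\end{definition}

We will describe derivations in running text, relying on the following
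principles.

\begin{lemma}\label{lem:basic}
The following hold for every definition, stratified or not. The formulas
mentioned contain no nominal constants and are universally closed.
\begin{enumerate}
\item Equality is provably reflexive, and $x=y\supset(F\ x\equiv F\ y)$ is
provable.
\item If the head of a plain clause $H\triangleq B$ unifies with no other
head, then $H\equiv B$ is provable.
\item The rules of a Horn system are provable as implications. If the
rules for $p$ are provable with $S$ in place of $p$, then
$p\ \vec y\supset S\ \vec y$ is provable.
\item $(\nabla\vec z.\exists d.F)\supset\exists D.\nabla\vec
z.F[D\ \vec z/d]$ is provable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) we use $\defR$ and $\defL$. In (1) the latter is applied
to an equation between variables; equations between other terms are then
treated by instantiating the result. The first claim of (3) uses $\defR$.
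For the second we apply $\IL$ with invariant $S$ and decompose the body.
The assumed rule yields $S\ \vec t$, and (1) converts this to $S\ \vec y$.
For (4) we apply $\nabla\mathcal L$ and $\exists\mathcal L$, abstract the
new nominal constants from the resulting witness to obtain $D$, and apply
$\nabla\mathcal R$ with the same constants.
\end{proof}

We refer to the second claim of (3) as {\em rule induction}.

\section{Some Properties of the Logic}
\label{sec:prop}

To show that our results are exact we need to know that provable
statements are true, and we need a description of height that does not
quantify over level assignments. This section supplies both.

\subsection{Soundness for Ground Terms}

A set of ground atoms that is closed under permutations determines a
classical truth value for each ground formula. The quantifiers $\forall$
and $\exists$ range over ground terms, and $\nabla x.A$ has the value of
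$A[a/x]$ for $a\notin\supp(A)$. Truth is invariant under permutations. All
sets of atoms in this subsection are closed under permutations.

\begin{lemma}\label{lem:sound}
Every ground stratified definition has a set $I$ of ground atoms with the
following properties.
\begin{enumerate}
\item An atom is in $I$ exactly when it is the head of a ground instance
of a clause whose body is true in $I$.
\item Each inductive predicate denotes the least relation that is closed
under its clause when the other predicates are interpreted by $I$.
\item Every provable ground formula is true in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a stratifying assignment. By induction on formulas, the truth of a
formula of level at most $\alpha$ depends only on atoms of level at most
$\alpha$, and depends monotonically on those of level exactly $\alpha$.
Given $I_\beta$ for $\beta<\alpha$, the clauses thus define a monotone
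operator on sets of atoms of level $\alpha$. Let $I_\alpha$ be its least
fixed point and let $I=\bigcup_\alpha I_\alpha$. This gives (1).

For (2), let $p$ have level $\alpha$ and let $S$ be a relation closed under
its clause. Remove from $I_\alpha$ the atoms $p\ \vec t$ with $\vec t\notin
S$. By monotonicity the remaining set is still closed under the operator,
so nothing was removed.

For (3), say that a ground substitution {\em avoids} a sequent if the two
share no nominal constant. Call $\Sigma:\Gamma\lra C$ {\em valid} if
$C\theta$ is true whenever $\theta$ is a ground substitution for $\Sigma$
that avoids the sequent and makes $\Gamma\theta$ true. We check that the
rules preserve validity. Given $\theta$ avoiding the conclusion, we may
permute its nominal constants so that it also avoids the premises. The
initial rule and the $\nabla$ rules are then sound by invariance under
permutations. The propositional and structural rules, cut,
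$\forall\mathcal L$ and $\exists\mathcal R$ are sound as usual, $\defR$ is
sound by (1), and $\IL$ is sound by (2).

For $\forall\mathcal R$ on $\forall x.B$, let $\vec c$ list $\supp(B)$ and
let $u$ be ground. We must show that $B\theta[u/x]$ is true. After a
permutation that fixes $\vec c$ and the constants of $\theta$, we may
assume that $u$ shares with the sequent only constants from $\vec c$. Then
$\theta\cup\{\lambda\vec c.u/h\}$ avoids the premise, whose validity gives
the result. The rule $\exists\mathcal L$ is treated in the same way.

For $\defL$ on $A$, suppose that $A\theta$ is true. By (1) we have
$A\theta=H\sigma$ with $B\sigma$ true for some clause $H\triangleq B$.
Since $H$ is a pattern containing all the variables of the clause, the
nominal constants of $\sigma$ come from $A$ or $\theta$. Abstracting
$\supp(A)$ from the terms of $\sigma$ and adjoining $\theta$ gives a
unifier of $A$ and the raised head that avoids the sequent. It is an
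instance of the most general unifier, so the validity of the corresponding
premise applies.
\end{proof}

By (2) and induction along the list of predicates, an atom of a Horn
system is true in $I$ exactly when it is a fact. By (2) again,
$\n{acc}\ t$ is true in $I$ exactly when no infinite $r$-sequence starts at
$t$. We obtain the following consequence.

\begin{corollary}\label{cor:sound}
A termination statement that is provable from a ground stratified
extension of its base definition is true.
\end{corollary}

\subsection{The Least Level Assignment}

Given a definition, we write $F\to_0F'$ for ground formulas in the
following cases:
\begin{itemize}
\item $F'$ is a conjunct, a disjunct or the consequent of $F$;
\item $F$ is quantified and $F'$ is a ground instance of it, by a fresh
nominal constant in the case of $\nabla$;
\item $F$ and $F'$ are the head and the body of a ground instance of a
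clause;
\item $F$ and $F'$ are atoms of the same inductive predicate.
\end{itemize}
We write $F\succ A$ if $F\to_0^*(A\supset B)$ for some $B$. This relation
is recursively enumerable, uniformly in the definition. Let
$\rk(F)=\sup\{\rk(A)+1\mid F\succ A\}$, with $\rk(F)=\infty$ if an infinite
$\succ$-sequence starts at $F$.

\begin{lemma}\label{lem:rank}
A definition is ground stratified with height at most $\alpha$ if and only
if $\rk(A)<\alpha$ for every ground atom $A$. For each $m\ge1$, the ground
stratified definitions of height less than $\omega\cdot m$ form a
$\Sigma^0_{2m}$ set.
\end{lemma}
\begin{proof}
A stratifying assignment does not increase along $\to_0$ and so decreases
along $\succ$. Hence $\rk(F)\le\lvl(F)$. Conversely, $\rk(F)$ is the
supremum of the values $\rk(F')$ for $F\to_0F'$, together with $\rk(A)+1$
when $F$ is $A\supset B$. So if all atoms have ordinal ranks, then $\rk$ is
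a level assignment, it satisfies the equations for compound formulas, and
it stratifies the definition.

We next show by induction on $j$ that $\rk(F)\ge\omega j+k$ is a
$\Sigma^0_{2j+1}$ property of the definition, $F$ and $k$. For $j=0$ it
says that a $\succ$-sequence with $k$ steps starts at $F$. For $j+1$ it
says that such a sequence ends in an $F'$ with $\rk(F')\ge\omega j+k'$ for
all $k'$. Finally, the height is less than $\omega m$ exactly when there is
a $k$ such that no atom has rank at least $\omega(m-1)+k$. This is a
$\Sigma^0_{2m}$ condition.
\end{proof}

\section{Proving Termination Statements from Definitions}
\label{sec:main}

Throughout this section we fix a Horn system $\HH$ with predicates $g$ and
$r$. We construct an extension $\LL$ of the base definition from which the
termination statement is always derivable, and we then show that $\LL$ is
ground stratified if the statement is true.

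We begin by appending two predicates to $\HH$:
\begin{align*}
\n{live}\ X&\Leftarrow g\ X &
\n{path}\ X\ Y&\Leftarrow\n{live}\ X\land r\ X\ Y\\
\n{live}\ Y&\Leftarrow\n{live}\ X\land r\ X\ Y &
\n{path}\ X\ Z&\Leftarrow\n{live}\ X\land r\ X\ Y\land\n{path}\ Y\ Z.
\end{align*}
Our aim is to have a predicate \n{loeb} for which the following is
provable:
\begin{equation}\label{eq:loeb}
\forall x.\ \bigl(\n{loeb}\ x\equiv
\forall y.\ \n{path}\ x\ y\supset\n{loeb}\ y\supset
\n{live}\ y\supset\n{acc}\ y\bigr).
\end{equation}
The termination statement then follows by the argument that proves L\"ob's
theorem.

\begin{lemma}\label{lem:loeb}
If {\rm(\ref{eq:loeb})} is provable then so is
$\forall x.\ g\ x\supset\n{acc}\ x$.
\end{lemma}
\begin{proof}
We argue within the logic and first prove
\begin{equation}\label{eq:half}
\forall x.\ \n{loeb}\ x\supset\n{live}\ x\supset\n{acc}\ x .
\end{equation}
Assume $\n{loeb}\ x$ and $\n{live}\ x$. By $\defR$ it suffices to assume
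$r\ x\ y$ and show $\n{acc}\ y$. The rules above give $\n{live}\ y$ and
$\n{path}\ x\ y$, and they show that $\n{path}\ y\ z$ implies
$\n{path}\ x\ z$ for every $z$. By this last implication, the right side of
(\ref{eq:loeb}) for $x$ implies the right side for $y$. Hence
$\n{loeb}\ y$. We now have all three hypotheses of the right side for $x$,
instantiated at $y$, and we conclude $\n{acc}\ y$.

Formula (\ref{eq:half}) implies the right side of (\ref{eq:loeb}) for every
$x$. So $\n{loeb}\ x$ holds for every $x$. Since $g\ x$ implies
$\n{live}\ x$, a second use of (\ref{eq:half}) finishes the proof.
\end{proof}

We cannot take (\ref{eq:loeb}) as a clause. Levels are computed without
regard to the truth of $\n{path}\ x\ y$, so $\n{loeb}\ x$ would depend
negatively on every $\n{loeb}\ y$, including itself. Levels are, however,
sensitive to whether an atom matches the head of a clause. We will
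therefore reach $\n{loeb}\ y$ only through a sequence of matches that
checks a derivation of $\n{path}\ x\ y$.

\subsection{A Definition that Checks Derivations}

We add base types $drv$ for derivations and $stk$ for stacks of pending
checks. Consider a rule (\ref{eq:rule}) of the enlarged Horn system, with
free variables $\vec X$ and with the lists $\vec z_i$ renamed apart. We add
a constant $c$ for this rule such that $c\ \vec X\ D_1\cdots D_m$ has type
$drv$ when each $D_i\ \vec z_i$ does. For each predicate $p$ of the system
we add a Horn predicate $\n{der}_p$, with the following rule for each rule
of $p$:
\begin{equation}\label{eq:der}
\n{der}_p\ (c\ \vec X\ \vec D)\ \vec t\ \Leftarrow\
\bigwedge_{i=1}^m\nabla\vec z_i.\ \n{der}_{q_i}\ (D_i\ \vec z_i)\ \vec u_i .
\end{equation}

Stacks have the forms $\n{stop}\ y$, with $y$ of type $\tau$, and
$\n{push}_p\ d\ \vec y\ K$, with $d$ a derivation, $\vec y$ a list of
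arguments for $p$ and $K$ a stack. For the rule (\ref{eq:rule}) and a stack
variable $K$ we put
\[
K_m=K,\qquad
K_{i-1}=\n{push}_{q_i}\ (D_i\ \vec z_i)\ \vec u_i\ K_i\quad(1\le i\le m).
\]
The extension $\LL$ is completed by the following plain clauses. There is
one clause (\ref{eq:run}) for each rule and one clause (\ref{eq:same}) for
each predicate of the enlarged Horn system.
\begin{align}
\n{run}\ (\n{push}_p\ (c\ \vec X\ \vec D)\ \vec Y\ K)
 &\triangleq\nabla\vec z_1\ldots\nabla\vec z_m.\
   \n{same}_p\ \vec Y\ \vec t\ K_0 \label{eq:run}\\
\n{same}_p\ \vec Y\ \vec Y\ K&\triangleq\n{run}\ K \label{eq:same}\\
\n{run}\ (\n{stop}\ Y)&\triangleq\n{loeb}\ Y \label{eq:stop}\\
\n{loeb}\ X&\triangleq\forall y,d.\ \n{der}_{path}\ d\ X\ y\supset{}\notag\\
 &\qquad\n{run}\ (\n{push}_{path}\ d\ X\ y\ (\n{stop}\ y))\supset
   \n{live}\ y\supset\n{acc}\ y \label{eq:loebdef}
\end{align}
Each head is a pattern containing all the variables of its clause, and no
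two heads unify. By Lemma~\ref{lem:basic}(2), each of these clauses is
provable as an equivalence.

The derivation terms are needed because \n{run} has no induction
principle. It cannot be declared inductive, since its level must vary with
its argument. Supplying a derivation makes the check deterministic, and we
can then reason about it by induction on $\n{der}_p$.

\subsection{Some Provable Properties of the Definition}

\begin{lemma}\label{lem:check}
For each predicate $p$ of the enlarged Horn system, the following formulas
are provable from $\LL$.
\begin{enumerate}
\item $\forall\vec y.\ (p\ \vec y\equiv\exists d.\ \n{der}_p\ d\ \vec y)$
\item $\forall d,\vec y.\ \n{der}_p\ d\ \vec y\supset
\forall K.\ (\n{run}\ (\n{push}_p\ d\ \vec y\ K)\equiv\n{run}\ K)$
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the predicates in order. In each rule induction below, the
desired property is then available for every premise: from the invariant
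if $q_i=p$, and from an earlier instance of the lemma otherwise.

For the forward direction of (1) we use rule induction on $p$. The premises
give $\nabla\vec z_i.\exists d.\ \n{der}_{q_i}\ d\ \vec u_i$. By
Lemma~\ref{lem:basic}(4) we obtain $D_i$ with
$\nabla\vec z_i.\ \n{der}_{q_i}\ (D_i\ \vec z_i)\ \vec u_i$, and by
(\ref{eq:der}) the term $c\ \vec X\ \vec D$ is the required witness. For
the backward direction we use rule induction on $\n{der}_p$. The premises
give $\nabla\vec z_i.\ q_i\ \vec u_i$, and (\ref{eq:rule}) gives
$p\ \vec t$.

For (2) we again use rule induction on $\n{der}_p$. In the case of rule
(\ref{eq:der}) we have, for each $i$, the assumption
\[
\nabla\vec z_i.\forall K'.\
(\n{run}\ (\n{push}_{q_i}\ (D_i\ \vec z_i)\ \vec u_i\ K')\equiv\n{run}\ K').
\]
Introduce an eigenvariable $K$ for the stack in the conclusion. Choose
distinct nominal constants $\vec a$ for all the variables
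$\vec z=\vec z_1,\ldots,\vec z_m$. Apply $\nabla\mathcal L$ to the $i$th
assumption with the constants chosen for $\vec z_i$, and instantiate $K'$
with $K_i[\vec a/\vec z]$. This gives
\[
\n{run}\ K_{i-1}[\vec a/\vec z]\equiv\n{run}\ K_i[\vec a/\vec z].
\]
Chaining these equivalences and using (\ref{eq:same}), we get
$\n{same}_p\ \vec t\ \vec t\ K_0[\vec a/\vec z]\equiv\n{run}\ K$. The
formula $\nabla\vec z.\ \n{same}_p\ \vec t\ \vec t\ K_0$ contains no nominal
constants, so both $\nabla$ rules may be applied to it with $\vec a$. It is
therefore also equivalent to $\n{run}\ K$. By (\ref{eq:run}) it is
equivalent to $\n{run}\ (\n{push}_p\ (c\ \vec X\ \vec D)\ \vec t\ K)$, as
required.
\end{proof}

\begin{lemma}\label{lem:derive}
The termination statement is provable from $\LL$.
\end{lemma}
\begin{proof}
Under the hypothesis $\n{der}_{path}\ d\ x\ y$, Lemma~\ref{lem:check}(2)
and (\ref{eq:stop}) show that the \n{run} atom in (\ref{eq:loebdef}) is
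equivalent to $\n{loeb}\ y$. After this replacement, $d$ occurs only in the
first hypothesis. By Lemma~\ref{lem:check}(1) we may then drop $d$ and
replace that hypothesis by $\n{path}\ x\ y$. This proves (\ref{eq:loeb}),
and Lemma~\ref{lem:loeb} applies.
\end{proof}

\subsection{Stratifying the Definition}

Nothing so far has used termination. Suppose now that the termination
statement is true. If $\n{live}\ t$ is a fact, then $t$ is reachable from a
term satisfying $g$, so no infinite $r$-sequence starts at $t$. We may
therefore define the {\em depth} of a ground term of type $\tau$ by
\[
\rho(t)=\sup\{\rho(u)+1\mid\n{live}\ t\hbox{ and }r\ t\ u
\hbox{ are facts}\}.
\]
Depth is invariant under permutations. If $\n{path}\ t\ u$ is a fact then
$\rho(u)<\rho(t)$.

\begin{lemma}\label{lem:levels}
If the termination statement is true, then $\LL$ is stratified by an
assignment in which every level is $0$, $1$ or of the form $1+\rho(t)$.
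\end{lemma}
\begin{proof}
We give a ground stack a nonzero weight only if everything it has yet to
check is a fact:
\[
w(\n{stop}\ t)=1+\rho(t),\qquad
w(\n{push}_p\ d\ \vec s\ K)=
\begin{cases}w(K)&\hbox{if $p\ \vec s$ is a fact,}\\
0&\hbox{otherwise.}\end{cases}
\]
Equality and all the Horn predicates, including the $\n{der}_p$, receive
level $0$, and \n{acc} receives level $1$. This satisfies the condition on
their clauses. For the remaining atoms we put
\begin{gather*}
\lvl(\n{loeb}\ t)=1+\rho(t),\qquad \lvl(\n{run}\ K)=w(K),\\
\lvl(\n{same}_p\ \vec s\ \vec s\,'\ K)=
\begin{cases}w(K)&\hbox{if $\vec s=\vec s\,'$,}\\
0&\hbox{otherwise.}\end{cases}
\end{gather*}
The assignment is invariant under permutations and constant on each
inductive predicate. In ground instances of (\ref{eq:same}) and
(\ref{eq:stop}), the head and the body have equal levels.

Consider a ground instance of (\ref{eq:run}), and choose distinct nominal
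constants $\vec a$ that do not occur in it. Its body has the level of
$\n{same}_p\ \vec Y\ \vec t\ K_0[\vec a/\vec z]$. If this level is not $0$,
then $\vec Y=\vec t$, every $q_i\ \vec u_i[\vec a/\vec z]$ is a fact, and
the level is $w(K)$. The premises of the corresponding instance of
(\ref{eq:rule}) are then satisfied. So $p\ \vec Y$ is a fact and the head
also has level $w(K)$.

Finally, consider the instance of (\ref{eq:loebdef}) for a ground term $t$.
Its body has level at most
\[
\max\bigl(1,\ \sup\nolimits_{u,d}\,
(w(\n{push}_{path}\ d\ t\ u\ (\n{stop}\ u))+1)\bigr).
\]
If $\n{path}\ t\ u$ is not a fact, the corresponding term of the supremum
is $1$. If it is a fact, the term is $1+\rho(u)+1\le1+\rho(t)$. Thus the
level of the body is at most $\lvl(\n{loeb}\ t)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every Horn system $\HH$ with predicates $g$ and $r$, the following are
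equivalent.
\begin{enumerate}
\item The termination statement $\forall x.\ g\ x\supset\n{acc}\ x$ is
true.
\item The extension $\LL$ is ground stratified.
\item The termination statement is provable from some ground stratified
extension of its base definition.
\end{enumerate}
Suppose these conditions hold. If all depths are below a limit ordinal
$\beta$ then $\LL$ has height at most $\beta$, and if all depths are $0$
then $\LL$ has height at most $2$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:levels} shows that (1) implies (2) and gives the bounds on
the height. Lemma~\ref{lem:derive} shows that (2) implies (3).
Corollary~\ref{cor:sound} shows that (3) implies (1).
\end{proof}

If $\HH$ does not use $\nabla$ then neither does the construction, so the
theorem also applies to the logic of \cite{gn}.

The theorem also holds under the convention of \cite{guermond} that every
type has nominal constants. There we set $w(K)=0$ when $K$ is headed by a
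nominal constant. The only other change is that an extension now creates
ground terms of old types, and we must see that it creates no infinite
sequence. Replace the new base types by some old one, and map all nominal
constants and all new term constructors injectively to nominal constants
of the resulting types. This translation commutes with substitution and
preserves freshness. It therefore takes facts of $\HH$ to facts of $\HH$
over the old signature, and infinite sequences to infinite sequences.

\section{Applications of the Completeness Theorem}
\label{sec:app}

We now use Theorem~\ref{thm:main} in two settings. In each of them the
height that it provides turns out to be the least possible.

\subsection{Strong Normalization for System F}

We follow the two-level logic approach of \cite[Chapter 6]{gacek}. Types
and terms of System~F are represented at the types $ty$ and $tm$, and
$\nabla$ is permitted at just these two types. Typing is specified by the
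following formulas of the specification logic:
\begin{align*}
&\n{of}\ M\ (\n{arr}\ A\ B)\supset\n{of}\ N\ A\supset
  \n{of}\ (\n{app}\ M\ N)\ B\\
&(\forall x.\ \n{of}\ x\ A\supset\n{of}\ (R\ x)\ B)\supset
  \n{of}\ (\n{abs}\ A\ R)\ (\n{arr}\ A\ B)\\
&\n{of}\ M\ (\n{all}\ T)\supset\n{of}\ (\n{tapp}\ M\ A)\ (T\ A)\\
&(\forall a.\ \n{of}\ (R\ a)\ (T\ a))\supset
  \n{of}\ (\n{tabs}\ R)\ (\n{all}\ T).
\end{align*}
Reduction is specified by
\[
\n{step}\ (\n{app}\ (\n{abs}\ A\ R)\ N)\ (R\ N)\qquad\qquad
\n{step}\ (\n{tapp}\ (\n{tabs}\ R)\ A)\ (R\ A)
\]
and the congruence rules for the four term constructors.

Derivability in the specification logic is encoded in
\cite[Section 6.1]{gacek} by predicates \n{nat}, \n{member}, \n{prog} and
\n{seq}. Their clauses form a Horn system in our sense. In particular, the
clause for a universal goal is
$\n{seq}_{s\,N}\ L\ (\forall B)\Leftarrow\nabla x.\ \n{seq}_N\ L\ (B\ x)$.
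We append the rules
\begin{align*}
g\ M&\Leftarrow\n{nat}\ N\land
  \n{seq}_N\ nil\ \langle\n{of}\ M\ A\rangle\\
r\ M\ M'&\Leftarrow\n{nat}\ N\land
  \n{seq}_N\ nil\ \langle\n{step}\ M\ M'\rangle .
\end{align*}
Up to the unfolding of $r$, the clause for \n{acc} is now the clause for
\n{sn} in \cite[Section 7.5]{gacek}. The termination statement is the usual
formulation of strong normalization.

\begin{theorem}\label{thm:F}
Strong normalization for System~F is provable from a ground stratified
extension of height $\omega$. It is not provable from any ground
stratified extension of finite height.
\end{theorem}
\begin{proof}
The ground terms of type $tm$ represent the preterms of System~F, with
nominal constants as free variables. The facts for \n{seq} mirror
derivations of the specification logic \cite[Section 6.5]{gacek}. So $g\ M$
is a fact exactly when $M$ is typable in the empty context, and
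$r\ M\ M'$ is a fact exactly when $M$ reduces to $M'$ in one step. Every
typable term is strongly normalizing by Girard's theorem
\cite[Chapter 14]{glt}, so the termination statement is true. A term has
finitely many reducts, so all depths are finite by K\"onig's lemma.
Theorem~\ref{thm:main} gives an extension of height at most $\omega$.

Now suppose there were a derivation from an extension of finite height
$k$. By Lemma~\ref{lem:rank}, no $\succ$-sequence with $k$ steps starts at
an atom. This is a true sentence $\pi$ of the form $\forall u.\,P(u)$ with
$P$ primitive recursive. Second-order arithmetic $Z_2$ proves from $\pi$
that $\rk$ stratifies the extension. It can also carry out the proof of
Lemma~\ref{lem:sound} for the given derivation, since this needs only $k$
least fixed points of arithmetical operators and truth for instances of
finitely many formulas. Hence $Z_2+\pi$ proves strong normalization for
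System~F.

Enumerate the closed terms $M_0,M_1,\ldots$ whose type is that of functions
on the polymorphic Church numerals. Let $f(e)$ be one more than the value
of $M_e$ at $e$. Then $Z_2+\pi$ proves $\forall e\exists u.\,Q(e,u)$, where
$Q(e,u)$ says that $u$ codes the computation of $f(e)$. So $Z_2$ proves
$\forall e\exists u.\,(Q(e,u)\lor\neg P(u))$. Because $\pi$ is true, the
least such $u$ codes the computation of $f(e)$. Thus $f$ is a provably
total function of $Z_2$. Every such function is represented in System~F
\cite[Chapter 15]{glt}, which contradicts the definition of $f$.
\end{proof}

In particular, no definition stratified as in $\G$ yields this theorem in
our finitary calculus. Ground stratification is therefore not conservative
even for the kind of statement that it was designed for. The first half of
the proof uses nothing about System~F beyond its specification, its
normalization theorem and finite branching. It applies equally to any
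other strongly normalizing, finitely branching calculus that can be
specified in this way.

\subsection{The Heights Needed for Arithmetic}

We represent numbers using $z$ and $s$ with the Horn predicate \n{nat}. The
defining equations of each primitive recursive function give Horn rules
for its graph, which is provably total and single-valued on \n{nat}. We
read a sentence of arithmetic in the logic by relativizing its quantifiers
to \n{nat} and replacing functions with their graphs. The axioms for $z$
and $s$ follow by $\defL$, and every instance of induction follows by $\IL$
after the parameters are quantified in the invariant. Thus the theorems of
Heyting arithmetic HA are provable, each from finitely many Horn rules.

Say that a sentence is {\em provable at height $\alpha$} if it is provable
from a ground stratified definition of height at most $\alpha$ in which
\n{nat} and the relevant graphs are defined in this way. By
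Lemma~\ref{lem:sound} such a sentence is true. We write $\theta^N$ for the
G\"odel--Gentzen negative translation of $\theta$. Recall that HA proves
$\theta^N$ whenever Peano arithmetic PA proves $\theta$ \cite{troelstra}.

For a relation $\leadsto$ on numbers, the {\em rank} of $u$ is the supremum
of the successors of the ranks of all $v$ with $u\leadsto v$. A formula
$\phi(u)$ is {\em progressive} if
$\forall u.\,(\forall v.\,u\leadsto v\supset\phi(v))\supset\phi(u)$.

\begin{lemma}\label{lem:ti}
Let $\leadsto$ be primitive recursive, and suppose HA proves that
$\phi(u)$ is progressive, where $u$ is the only free variable of $\phi$. If
every number has a rank below the limit ordinal $\beta$, then
$\forall u.\phi(u)$ is provable at height $\beta$. If $\leadsto$ is empty,
it is provable at height $2$.
\end{lemma}
\begin{proof}
Take \n{nat} for $g$, and let $r\ u\ v$ hold when $u$ and $v$ satisfy
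\n{nat} and the characteristic function of $\leadsto$ has value $1$ on
them. Theorem~\ref{thm:main} proves $\forall u.\ \n{nat}\ u\supset
\n{acc}\ u$ at the stated height. Now apply $\IL$ to \n{acc} with the
invariant $\lambda u.\ \n{nat}\ u\supset\phi(u)$. The left premise follows
from progressiveness. Any further Horn rules that this requires have level
$0$.
\end{proof}

The next lemma is a form of the familiar tree of finite approximations to
a counterexample.

\begin{lemma}\label{lem:graphs}
For each $\Sigma_{2k}$ formula $\psi(\vec x)$ there is a directed graph
$T_\psi(\vec x)$ on numbers, primitive recursive uniformly in $\vec x$,
with the following properties.
\begin{enumerate}
\item If $\psi(\vec x)$ is true, every node of $T_\psi(\vec x)$ has rank
less than $\omega k$.
\item There is an arithmetically definable function $f_\psi$ for which PA
proves that, if $\neg\psi(\vec x)$, then
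$f_\psi(\vec x,0),f_\psi(\vec x,1),\ldots$ is an infinite path in
$T_\psi(\vec x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$ and suppress $\vec x$. If $k=0$ then $\psi$ is
primitive recursive. We let $T_\psi$ be empty if $\psi$ is true and a single
node with a loop otherwise.

Now let $\psi$ be $\exists y\forall v.\,\chi(y,v)$ with $\chi$ in
$\Sigma_{2k}$. A node of $T_\psi$ is a finite sequence
\[
\langle(v_0,s_0),\ldots,(v_{m-1},s_{m-1})\rangle
\]
in which each $s_y$ is a node of $T_\chi(y,v_y)$. An edge keeps the $v_y$,
moves every $s_y$ along an edge of its graph, and appends one more pair.

For (1), let $y$ be a witness for $\psi$, so that $\chi(y,v)$ holds for all
$v$. A node of length greater than $y$ has rank at most that of its
component $s_y$, which is less than $\omega k$. A node of length $m\le y$
therefore has rank at most $\omega k+(y-m)$. All ranks are thus less than
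$\omega(k+1)$.

For (2), we argue in PA from $\neg\psi$. For each $y$ let $v_y$ be the
least $v$ with $\neg\chi(y,v)$. Let $f_\psi(m)$ be the sequence of the pairs
$(v_y,f_\chi(y,v_y,m))$ for $y<m$. By (2) for $\chi$, these sequences are
nodes, and each has an edge to the next.
\end{proof}

\begin{theorem}\label{thm:arith}
Every true $\Pi_1$ sentence is provable at height $2$, and every true
$\Pi_2$ sentence is provable at height $\omega$. Moreover, let $n\ge2$ and
$m=\lfloor n/2\rfloor$.
\begin{enumerate}
\item For every true $\Pi_n$ sentence $\theta$, the sentence $\theta^N$ is
provable at height $\omega\cdot m$.
\item There is a true $\Pi_n$ sentence $\theta$ such that $\theta^N$ is not
provable at any height less than $\omega\cdot m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\theta$ be a true sentence $\forall x.\psi(x)$ with $\psi$ in
$\Sigma_{2k}$. Put $\langle x,s\rangle\leadsto\langle x,s'\rangle$ when
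$T_\psi(x)$ has an edge from $s$ to $s'$, and let
\[
\phi(u)\ :=\ \neg\exists x,i.\ \neg\psi(x)\land
u=\langle x,f_\psi(x,i)\rangle .
\]
By Lemma~\ref{lem:graphs}(2), PA proves that $\phi$ is progressive and
that $\forall u.\phi(u)$ implies $\theta$. Since $\leadsto$ is decidable in
HA, it follows that HA proves that $\phi^N$ is progressive and that
$\forall u.\phi^N(u)$ implies $\theta^N$. By Lemma~\ref{lem:graphs}(1), the
relation $\leadsto$ is empty if $k=0$ and has all ranks below $\omega k$
otherwise. Lemma~\ref{lem:ti} shows that $\theta^N$ is provable at height
$2$ or $\omega k$, respectively. This gives the claim about $\Pi_1$
sentences, which are equivalent in HA to their translations. It also gives
(1), because every $\Pi_n$ sentence is a $\Pi_{2m+1}$ sentence.

Next let $\forall x\exists y.\,Q(x,y)$ be true, with $Q$ primitive
recursive. Put $\langle x,i\rangle\leadsto\langle x,i+1\rangle$ when
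$Q(x,j)$ fails for all $j\le i$. All ranks are finite. Let
$\phi(\langle x,i\rangle)$ be $\exists y.\,Q(x,y)$. This formula is
progressive in HA: either some $j\le i$ is a witness, or
$\langle x,i\rangle$ has a successor, which supplies one. By
Lemma~\ref{lem:ti} the sentence itself is provable at height $\omega$.

For (2), consider the $\Pi_{2m}$ sentences $\theta$ for which $\theta^N$ is
provable at some height less than $\omega m$. Derivations are finite and
can be checked, so by Lemma~\ref{lem:rank} these sentences form a
$\Sigma^0_{2m}$ set. All of them are true. The set of all true $\Pi_{2m}$
sentences is $\Pi^0_{2m}$-complete and hence is not $\Sigma^0_{2m}$. Some
true $\Pi_{2m}$ sentence is therefore missing, and it is a $\Pi_n$ sentence
because $2m\le n$.
\end{proof}

We record two consequences that bear on implementations.

\begin{corollary}
The termination statements that are provable from ground stratified
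extensions form a $\Pi^1_1$-complete set. Moreover, for every recursively
enumerable class of ground stratified definitions there is a $\Pi_1$
sentence that is provable at height $2$ but is not provable from any
member of the class.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the first set consists of the true termination
statements. It is $\Pi^1_1$, and the well-foundedness of primitive recursive
trees reduces to it. For the second claim, the $\Pi_1$ sentences provable
from members of the class form a recursively enumerable set of true
sentences. This set omits some true $\Pi_1$ sentence, to which
Theorem~\ref{thm:arith} applies.
\end{proof}

\section{Related Work}
\label{sec:related}

We compare our results with work in three areas, noting in each case what
we have taken from it.

\subsection{Logics of Definitions}

The closest work is that of Tiu \cite{tiu}, Guermond and Nadathur
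\cite{gn}, and Guermond \cite{guermond}. These papers introduce the logics
studied here and prove them consistent through cut-elimination for ground
calculi. The last two also show that letting the level of an inductive
predicate depend on its arguments leads to inconsistency. Our definitions
observe their restriction. Baelde and Nadathur \cite{bn} accommodate
logical relations differently, through rewriting on formulas justified by
a well-founded order. We know of no earlier completeness theorem for
ground stratification, nor of an analysis of its strength by height.

\subsection{Locally Stratified Logic Programs}

Ground stratification is the counterpart of Przymusinski's local
stratification \cite{przymusinski}, and the set $I$ in
Lemma~\ref{lem:sound} is the analogue of his perfect model. Cholak and
Blair \cite{cb} proved that local stratification is $\Pi^1_1$-complete. The
idea of making the dependencies between ground atoms simulate a
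computation comes from that work. Blair, Marek and Schlipf \cite{bms}
showed that such programs define all the hyperarithmetic sets. These are
results about recognizing programs and about their models.
Theorem~\ref{thm:main} is about what can be derived from the clauses,
finitely and intuitionistically, concerning predicates that were defined
beforehand. Our predicate \n{run} uses the continuation-passing
translation of Horn clauses of Tarau and Boyer \cite{tb}, with derivation
terms and $\nabla$ added.

\subsection{Completeness Theorems for Arithmetic}

The argument of Lemma~\ref{lem:loeb} is L\"ob's \cite{loeb}, with
quantification over later states in the role of provability. With $\bot$
as its conclusion, (\ref{eq:loeb}) becomes Yablo's paradox \cite{yablo}.
That the truth of a sentence can be hidden in the well-foundedness of an
ordering is the theme of the completeness theorems of Turing
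\cite{turing}, of Kreisel, Shoenfield and Wang \cite{ksw}, and of Feferman
\cite{feferman}. Pakhomov, Rathjen and Rossegger \cite{prr} give sharp
bounds on the order types in Feferman's theorem. Once Lemma~\ref{lem:ti} is
available, our proof of Theorem~\ref{thm:arith} follows the methods of this
tradition. The difference is that those theories assume reflection or
transfinite induction as axioms. Here transfinite induction is derived
from clauses that appear only to introduce new predicates.

\section{Conclusion and Future Work}
\label{sec:concl}

We have shown that ground stratification is complete for termination and
for the negative fragment of arithmetic, and we have found the heights that
the latter requires. The side condition on a definition can carry the
entire content of the theorem that is derived from it. A proof assistant
that leaves this condition to its user has therefore checked the theorem
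only relative to an assumption that may be equivalent to it. One that
checks the condition mechanically implements a strictly weaker logic,
whose strength depends on the check.

Our characterization does not cover all formulas. We have not determined
which arithmetic sentences beyond $\Pi_2$ are provable without the negative
translation, nor which formulas are provable when predicates such as
\n{acc} occur among their hypotheses. It would also be useful to know the
exact strength of decidable criteria, such as stratification by recursive
path orders, since it is one of these that an extension of Abella would
have to adopt.

\end{document}
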